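\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the anisotropic Pohozaev identities]
{A short proof of the Pohozaev identities for anisotropic stable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Pohozaev identities of Ros-Oton, Serra, and Valdinoci for
symmetric stable operators of order $2s$, under their original hypotheses.

The boundary term is obtained by mollifying the solution and applying dominated
convergence in a thin layer around $\partial\Omega$.
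The argument treats all spectral measures at once.
It uses neither the square root of the operator $L$ nor the values of $Lu$ outside $\Omega$.
\end{abstract}

\maketitle

\section{Introduction and results}

A symmetric stable L\'evy process in $\R^n$ is determined by an exponent $s\in(0,1)$ and by
a finite, even, nonnegative measure $\mu$ on $S^{n-1}$, which describes the directions of
its jumps.
Up to sign, its generator is
\begin{equation}\label{L}
Lu(x)=\int_{\R^n}\bigl(2u(x)-u(x+y)-u(x-y)\bigr)\,dK(y),
\qquad dK=\frac{dr}{r^{1+2s}}\,d\mu(\theta),
\end{equation}
where $y=r\theta$, with $r>0$ and $\theta\in S^{n-1}$.
The spectral measure $\mu$ may be singular.
The Fourier symbol of $L$ is
\begin{equation}\label{A}
\A(\xi)=c_s\int_{S^{n-1}}|\xi\cdot\theta|^{2s}\,d\mu(\theta),
\qquad c_s=\frac{\pi}{\sin(\pi s)\,\Gamma(1+2s)}.
\end{equation}

This note concerns the Dirichlet problem
\begin{equation}\label{eq}
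\left\{\begin{array}{rcll}
Lu&=&f(x,u)&\textrm{in }\Omega\\
u&=&0&\textrm{in }\R^n\setminus\Omega.
\end{array}\right.
\end{equation}
Its solutions vanish at the boundary like $d^s$, where $d(x)=\dist(x,\R^n\setminus\Omega)$.
For $L=(-\Delta)^s$, Ros-Oton and Serra \cite{RS-Poh} discovered that they satisfy a
Pohozaev identity whose boundary term is local and involves the trace of $u/d^s$.
Ros-Oton, Serra, and Valdinoci \cite{RSV} extended the identity to the operators \eqref{L}.
Our purpose is to prove their theorem in a simpler way.

\subsection{Assumptions}

Throughout, $\Omega$ is a bounded $C^{1,1}$ domain with outward unit normal $\nu$, and $L$
is elliptic, meaning that $\A>0$ on $S^{n-1}$.
As in \cite{RSV}, the theorem requires one of the following two conditions:
\begin{gather}
d\mu=a(\theta)\,d\theta\quad\textrm{with}\quad a\in L^\infty(S^{n-1});\label{A1}\\
\Omega\ \textrm{is convex}.\label{A2}
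\end{gather}
(For general measures, $r$ runs over all of $\R$ in \cite{RSV}.
This amounts to replacing $\mu$ by $2\mu$ in both \eqref{L} and \eqref{A}.)

Equations are understood in the weak sense.
For bounded $u$ and $g$, we say that $Lu=g$ in an open set $U$ if
$\int_{\R^n}u\,L\varphi=\int_U g\,\varphi$ for all $\varphi\in C^\infty_c(U)$.
Bounded variational solutions in $H^s(\R^n)$ are solutions in this sense.

\subsection{Main result}

We will prove the following statement, which is \cite[Theorem~1.1]{RSV}.

\begin{thm}\label{main}
Assume \eqref{A1} or \eqref{A2}.
Let $f$ be locally Lipschitz in $\overline\Omega\times\R$, and let $u$ be a bounded
solution of \eqref{eq}.
Then $u/d^s\in C^\gamma(\overline\Omega)$ for every $\gamma\in(0,s)$, and
$|\nabla u|\leq Cd^{s-1}$ in $\Omega$.
Furthermore,
\begin{equation}\label{Poh1}
\int_\Omega\Bigl(x\cdot\nabla u+\frac{n-2s}{2}\,u\Bigr)Lu\,dx
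=-\frac{\Gamma(1+s)^2}{2}\int_{\partial\Omega}\A(\nu)\Bigl(\frac{u}{d^s}\Bigr)^2(x\cdot\nu)\,d\sigma
\end{equation}
and, for every $e\in\R^n$,
\begin{equation}\label{Poh2}
\int_\Omega\partial_eu\,Lu\,dx
=-\frac{\Gamma(1+s)^2}{2}\int_{\partial\Omega}\A(\nu)\Bigl(\frac{u}{d^s}\Bigr)^2(e\cdot\nu)\,d\sigma.
\end{equation}
\end{thm}

The proof in \cite{RSV} first reduces to smooth spectral measures.
It then finds the logarithmic singularity of $L^{1/2}u$ at $\partial\Omega$, with the help of
interior estimates for $u/d^s$.
A delicate one-dimensional limit from \cite{RS-Poh} gives the result in star-shaped domains,
and a partition of unity gives the general case.

Several other approaches have appeared, under different hypotheses.
Grubb \cite{Grubb} treats smooth symbols and domains by factorizing the operator.
Dipierro, Ros-Oton, Serra, and Valdinoci \cite{DRSV} extend \eqref{Poh2} to nonsymmetric
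operators and $C^{1,\alpha}$ domains, with some regularity of the kernel when $s\leq\frac12$.
They use the square root in a half-space, followed by an approximation argument.
For the fractional Laplacian, Djitte, Fall, and Weth \cite{DFW} cut off $u$ near the boundary
and use a gradient estimate for $u/d^s$.
For the fractional $p$-Laplacian, Ortega \cite{Ortega} deforms $u$ along a flow and shows
that the energy remainder concentrates at the boundary.

The work closest to ours is that of Chen and Chen \cite{CC}, on the operator with symbol
$|\xi|^{2s}\log|\xi|^2$.
They apply a whole-space identity to a mollification of $u$ and rescale at boundary points,
and we do the same.
The difference between the two arguments is explained below.

\subsection{Ingredients of the proof}

We quote two results.
The first is the linear regularity theory of \cite{RS-stable}, which precedes \cite{RSV}.
It is an input there too, and in both proofs it supplies the assertion on $u/d^s$.

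\begin{thm}[{\cite[Theorems 1.1(a) and 1.2]{RS-stable}}]\label{reg}
Let $L$ be an elliptic operator of the form \eqref{L}, and let $w$ and $g$ be bounded.
\begin{itemize}
\item[(a)] If $Lw=g$ in a ball $B_r$, then, with $C$ depending only on $L$,
\[r^s[w]_{C^s(B_{r/2})}\leq C\bigl(\|w\|_{L^\infty(\R^n)}+r^{2s}\|g\|_{L^\infty(B_r)}\bigr).\]
\item[(b)] If $Lw=g$ in $\Omega$ and $w=0$ in $\R^n\setminus\Omega$, then $w\in C^s(\R^n)$
and $w/d^s\in C^\gamma(\overline\Omega)$ for every $\gamma\in(0,s)$.
\end{itemize}
\end{thm}

The second is Getoor's formula \cite{Getoor} in dimension one (see also \cite{Dyda}):
\begin{equation}\label{getoor}
(-\Delta)^s(1-t^2)_+^s=\Gamma(1+2s)\qquad\textrm{in }(-1,1).
\end{equation}
It serves only to evaluate a universal constant.
The use of this example for that purpose goes back to \cite{RS-Poh}.

To handle the two identities together, we write
\begin{equation}\label{T}
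Tv=X\cdot\nabla v+b\,v,\qquad\textrm{with}\quad
(X,b)=\Bigl(x,\frac{n-2s}{2}\Bigr)\quad\textrm{or}\quad(X,b)=(e,0).
\end{equation}
The main step is the next proposition, which needs neither \eqref{A1} nor \eqref{A2}.

\begin{prop}\label{identity}
Let $u\in W^{1,1}(\R^n)$ vanish outside $\Omega$.
Assume that $\psi=u/d^s$ extends continuously to $\overline\Omega$, and that $Lu=g$ in
$\Omega$ with $g\in L^\infty(\Omega)$.
Then
\[\int_\Omega Tu\;g\,dx=-\frac{\Gamma(1+s)^2}{2}\int_{\partial\Omega}\A(\nu)\,\psi^2\,(X\cdot\nu)\,d\sigma.\]
\end{prop}

Its proof runs as follows.
The mollification $u_\eps$ satisfies $\int_{\R^n}Tu_\eps\,Lu_\eps=0$, and we cut this
integral along $\{d=\eps\}$.
On the inner side $Lu_\eps$ is the mollification of $g$, so the inner part tends to
$\int_\Omega Tu\,g$.
What remains is a layer of width $2\eps$ around $\partial\Omega$.
At scale $\eps$, the function $\eps^{-s}u_\eps$ is uniformly smooth there and converges to a
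function of one variable.
Dominated convergence then gives the boundary term.

Cutting at $\{d=\eps\}$, and blowing up both factors after they have been mollified, is what
shortens the argument with respect to \cite{CC}.
There the equation is convolved in all of $\R^n$, so that $Lu$ must first be identified as a
global distribution.
This requires its singular asymptotics outside $\Omega$ \cite[Proposition~2.2]{CC} and a
proof that no part of it is carried by $\partial\Omega$ \cite[Lemma~2.3]{CC}.
Neither step occurs here: the equation is used only inside $\Omega$, and in the layer $L$ acts
only on smooth functions.

The gradient bound is obtained in \cite{RSV} from the weighted Schauder theory of Ros-Oton
and Valdinoci \cite{RV}.
We deduce it directly from Theorem \ref{reg}, by one absorption argument for difference
quotients.
This is the only place where \eqref{A1} or \eqref{A2} is used.

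\vspace{2mm}

Section \ref{sec-layer} computes the contribution of the layer, and Section
\ref{sec-identity} proves Proposition~\ref{identity}.
Section \ref{sec-gradient} contains the gradient bound and the proof of Theorem~\ref{main}.

\section{Behavior of the mollified solution near $\partial\Omega$}\label{sec-layer}

In this section and the next one, $u$ is as in Proposition \ref{identity}.
Fix a radial function $\rho\in C^\infty_c(B_1)$ with $\rho\geq0$ and $\int\rho=1$, and set
\[\rho_\eps=\eps^{-n}\rho(\cdot/\eps),\qquad u_\eps=u*\rho_\eps,\qquad
N_\eps=\{x\in\R^n:\dist(x,\partial\Omega)\leq\eps\}.\]
Let $\eta(t)=\int_{\R^{n-1}}\rho(t,y')\,dy'$ be the marginal of $\rho$, with $\eta=\rho$ if
$n=1$.
Define
\begin{equation}\label{kappa}
P=t_+^s*\eta\in C^\infty(\R),\qquad \kappa=\int_{-1}^1P'(t)\,(-\Delta)^sP(t)\,dt.
\end{equation}
The number $\kappa$ depends only on $s$ and $\eta$.

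\begin{lem}\label{layer}
We have
\[\lim_{\eps\downarrow0}\int_{N_\eps}Tu_\eps\,Lu_\eps\,dx
=-\kappa\int_{\partial\Omega}\A(\nu)\,\psi^2\,(X\cdot\nu)\,d\sigma.\]
\end{lem}

\begin{proof}
Fix $z\in\partial\Omega$ and write $\nu=\nu(z)$.
The constants $C$ below do not depend on $z$ or $\eps$.
The quotient $d(z+\eps y)/\eps$ is at most $|y|$, and tends to $(-y\cdot\nu)_+$ as
$\eps\downarrow0$.
Since $\psi$ is continuous in $\overline\Omega$, for every $y\in\R^n$ we get
\[|\eps^{-s}u(z+\eps y)|\leq C|y|^s,\qquad
\eps^{-s}u(z+\eps y)\longrightarrow\psi(z)\,(-y\cdot\nu)_+^s.\]
The convolutions of these functions and of their limit with $\rho$ are
\[V_\eps(y)=\eps^{-s}u_\eps(z+\eps y)\qquad\textrm{and}\qquad V(y)=\psi(z)\,P(-y\cdot\nu).\]
Letting the derivatives fall on $\rho$, we see that $V_\eps\to V$ and
$\nabla V_\eps\to\nabla V$ pointwise, and that
\[|V_\eps(y)|+|\nabla V_\eps(y)|+|D^2V_\eps(y)|\leq C(1+|y|)^s.\]
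In particular, for $|p|\leq1$,
\[|2V_\eps(p)-V_\eps(p+y)-V_\eps(p-y)|\leq C\min\{|y|^2,|y|^s\}.\]
The right hand side is integrable with respect to $K$.
Hence $|LV_\eps(p)|\leq C$ and, by dominated convergence,
\[LV_\eps(p)\longrightarrow LV(p)=\psi(z)\,\A(\nu)\,\bigl((-\Delta)^sP\bigr)(-p\cdot\nu).\]
The last equality follows from \eqref{L} and \eqref{A} because, by rescaling $r$,
\[\int_0^\infty\frac{2P(t)-P(t+r\,\theta\cdot\nu)-P(t-r\,\theta\cdot\nu)}{r^{1+2s}}\,dr
=c_s|\theta\cdot\nu|^{2s}(-\Delta)^sP(t).\]

Now take $|t|\leq1$, $p=-t\nu$, and $x=z+\eps p$.
Then $\nabla u_\eps(x)=\eps^{s-1}\nabla V_\eps(p)$ and $Lu_\eps(x)=\eps^{-s}LV_\eps(p)$.
Therefore
\[\eps\,Tu_\eps(x)\,Lu_\eps(x)=\bigl(X(x)\cdot\nabla V_\eps(p)+\eps\,b\,V_\eps(p)\bigr)\,LV_\eps(p).\]
This quantity is bounded uniformly in $z$, $t$, and $\eps\in(0,1)$, and it tends to
\[-\A(\nu)\,\psi(z)^2\,(X(z)\cdot\nu)\;P'(t)\,(-\Delta)^sP(t).\]
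Since $\Omega$ is $C^{1,1}$, for small $\eps$ the map $(z,t)\mapsto z-\eps t\nu(z)$ is
bi-Lipschitz from $\partial\Omega\times[-1,1]$ onto $N_\eps$, with
$dx=\eps\,(1+O(\eps))\,dt\,d\sigma(z)$.
Dominated convergence on $\partial\Omega\times[-1,1]$ finishes the proof.
\end{proof}

\section{Proof of the identities}\label{sec-identity}

We now add the contribution of the interior, and compute $\kappa$.

\begin{proof}[Proof of Proposition \ref{identity}]
On $C^\infty_c(\R^n)$, the quadratic form $\int v\,Lv$ is invariant under the dilations
$v\mapsto\lambda^{(n-2s)/2}v(\lambda\,\cdot)$ and under the translations
$v\mapsto v(\cdot+\lambda e)$.
The operators $T$ in \eqref{T} generate these two groups.
Differentiating in $\lambda$ and using the symmetry of $L$, we get $\int_{\R^n}Tv\,Lv=0$.
We choose $v=u_\eps$, which is supported in $\{d>\eps\}\cup N_\eps$, and obtain
\begin{equation}\label{split}
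\int_{\{d>\eps\}}Tu_\eps\,Lu_\eps\,dx=-\int_{N_\eps}Tu_\eps\,Lu_\eps\,dx.
\end{equation}

If $d(x)>\eps$, then $\rho_\eps(x-\cdot)$ is a test function for the equation, and so
$Lu_\eps(x)=(u*L\rho_\eps)(x)=(g*\rho_\eps)(x)$.
Thus $\chi_{\{d>\eps\}}Lu_\eps$ is bounded by $\|g\|_{L^\infty(\Omega)}$ and tends to $g$
a.e.\ in $\Omega$.
Also $Tu_\eps\to Tu$ in $L^1(\Omega)$, because $u\in W^{1,1}(\R^n)$.
Letting $\eps\downarrow0$ in \eqref{split} and using Lemma \ref{layer}, we find
\begin{equation}\label{with-kappa}
\int_\Omega Tu\;g\,dx=\kappa\int_{\partial\Omega}\A(\nu)\,\psi^2\,(X\cdot\nu)\,d\sigma.
\end{equation}

The marginal $\eta$ is itself an admissible choice of $\rho$ in dimension one.
Hence \eqref{with-kappa} holds, with the same $\kappa$, for $L=(-\Delta)^s$,
$\Omega=(-1,1)$, $u=(1-t^2)_+^s$, and $Tu=tu'+\frac{1-2s}{2}u$.
In this case $\A(\nu)=X\cdot\nu=1$ and $\psi=2^s$ at both endpoints.
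By \eqref{getoor} and an integration by parts, \eqref{with-kappa} becomes
\[-\frac{1+2s}{2}\,\Gamma(1+2s)\int_{-1}^1(1-t^2)^s\,dt=2^{1+2s}\kappa.\]
The integral equals $2^{1+2s}\,\Gamma(1+s)^2/\Gamma(2+2s)$, and so
$\kappa=-\Gamma(1+s)^2/2$.
\end{proof}

\section{Gradient bound and proof of Theorem \ref{main}}\label{sec-gradient}

It remains to show that solutions of \eqref{eq} satisfy the hypotheses of Proposition
\ref{identity}.
In view of Theorem \ref{reg}(b), only the gradient has to be controlled.

\begin{prop}\label{gradient}
Under the hypotheses of Theorem \ref{main}, $u\in C^1(\Omega)$ and
$|\nabla u|\leq Cd^{s-1}$ in $\Omega$.
\end{prop}

Let $\omega=d^{s-1}$ in $\Omega$ and $\omega=0$ in $\R^n\setminus\Omega$.
Since $\partial\Omega$ is a compact Lipschitz hypersurface,
$|\{0<d<t\}\cap B_R(x)|\leq CtR^{n-1}$ for $0<t\leq R$.
Summing over the levels $t=2^{-j}R$, and using $\omega\leq R^{s-1}$ where $d\geq R$, we get
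\begin{equation}\label{omega}
\int_{B_R(x)}\omega\leq CR^{n+s-1}\qquad\textrm{for all }x\in\R^n\textrm{ and }R>0.
\end{equation}
We need one tail estimate for $\omega$.
Bounds of this type are due to Ros-Oton and Valdinoci \cite[Sections 3 and 4]{RV}.
The case used here has a short proof.

\begin{lem}\label{tail}
Assume \eqref{A1} or \eqref{A2}.
Then, with $C$ depending only on $L$ and $\Omega$,
\[\int_{\{|y|\geq r\}}\omega(x+y)\,dK(y)\leq Cr^{-1-s}\qquad\textrm{whenever }0<r\leq d(x).\]
\end{lem}

\begin{proof}
Under \eqref{A1} we have $dK\leq C|y|^{-n-2s}dy$.
By \eqref{omega}, the annulus $\{2^jr\leq|y|<2^{j+1}r\}$ contributes at most
$C(2^jr)^{-1-s}$, and we sum over $j\geq0$.

Under \eqref{A2}, the ray $x+t\theta$ leaves $\Omega$ at some $t_0\geq r$ and does not return.
The convex set $\overline\Omega$ contains $B_r(x)$ and $x+t_0\theta$, so
$d(x+t\theta)\geq r(1-t/t_0)$ for $0<t<t_0$.
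Treating $t<t_0/2$ and $t>t_0/2$ separately, we obtain
\[\int_r^\infty\omega(x+t\theta)\,\frac{dt}{t^{1+2s}}
\leq r^{s-1}\int_r^{t_0}\Bigl(1-\frac{t}{t_0}\Bigr)^{s-1}\frac{dt}{t^{1+2s}}
\leq Cr^{s-1}\bigl(r^{-2s}+t_0^{-2s}\bigr).\]
This is at most $Cr^{-1-s}$, and we integrate in $\theta$ with respect to $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gradient}]
Fix $\ell>0$, and let $M$ be the least constant such that
\begin{equation}\label{M}
|u(x')-u(x)|\leq M\ell\,\bigl(\omega(x)+\omega(x')\bigr)\qquad\textrm{whenever }|x-x'|=\ell.
\end{equation}
It is finite, because $u$ is bounded and vanishes outside $\Omega$, while
$\inf_\Omega\omega>0$.
We will bound $M$ independently of $\ell$.

Let $|h|=\ell$ and $w=\bigl(u(\cdot+h)-u\bigr)/\ell$.
We claim that
\begin{equation}\label{claim}
|w(x)|\leq C_0\bigl(\tau^{s-1}+\tau^sM\bigr)\,\omega(x)
\qquad\textrm{for all }x\in\Omega\textrm{ and }\tau\in(0,\tfrac12).
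\end{equation}
Here $C_0$, like the constants $C$ below, is independent of $x$, $h$, $\ell$, and $\tau$.

Set $r=d(x)/5$.
By Theorem \ref{reg}(b) we have $u\in C^s(\R^n)$, so $|w|\leq C\ell^{s-1}$.
This gives \eqref{claim} when $\ell\geq\tau r$.

Suppose that $\ell<\tau r$.
In $B_{3r}(x)$, both $d$ and $d(\cdot+h)$ are at least $r$.
By \eqref{M} and by the equation, in this ball we have
\[|w|\leq2Mr^{s-1}\qquad\textrm{and}\qquad|Lw|\leq C(1+|w|)\leq C(1+M)\,r^{-1-s},\]
where we used that $f$ is locally Lipschitz and that $r\leq\diam\Omega$.
Take $\zeta\in C^\infty_c(B_{3r}(x))$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_{2r}(x)$.
For $x'\in B_r(x)$, \eqref{M} and Lemma \ref{tail}, applied at $x'$ and at $x'+h$, give
\[\bigl|L\bigl((1-\zeta)w\bigr)(x')\bigr|\leq2\int_{\{|y|\geq r\}}|w(x'+y)|\,dK(y)\leq CMr^{-1-s}.\]
Hence $|L(\zeta w)|\leq C(1+M)r^{-1-s}$ in $B_r(x)$.
Theorem \ref{reg}(a), applied to $\zeta w$, yields
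\begin{equation}\label{holder}
[w]_{C^s(B_{r/2}(x))}\leq C(1+M)\,r^{-1}.
\end{equation}
Choose an integer $m\geq1$ with $\tau r/2\leq m\ell\leq\tau r$, and write
\[w(x)=\frac{u(x+mh)-u(x)}{m\ell}+\frac1m\sum_{j=0}^{m-1}\bigl(w(x)-w(x+jh)\bigr).\]
The first term is bounded by $C(\tau r)^{s-1}$, since $u\in C^s(\R^n)$.
The second is bounded by $C(1+M)\tau^sr^{s-1}$, by \eqref{holder}.
This proves \eqref{claim}.

Inequality \eqref{M} is symmetric in $x$ and $x'$, and is trivial when neither point lies in
$\Omega$.
Thus \eqref{claim} implies $M\leq C_0(\tau^{s-1}+\tau^sM)$.
Fixing $\tau$ with $C_0\tau^s\leq\frac12$, we get $M\leq C$ for all $\ell>0$.
By \eqref{M} and \eqref{holder}, the difference quotients of $u$ are now locally bounded and
equicontinuous in $\Omega$ as $\ell\downarrow0$.
So $u\in C^1(\Omega)$, and letting $\ell\downarrow0$ in \eqref{M} gives
$|\nabla u|\leq Cd^{s-1}$.
\end{proof}

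\begin{proof}[Proof of Theorem \ref{main}]
The function $g=f(x,u)$ is bounded.
By Theorem \ref{reg}(b), $u\in C^s(\R^n)$ and $u/d^s\in C^\gamma(\overline\Omega)$ for every
$\gamma\in(0,s)$.
Proposition \ref{gradient} gives $|\nabla u|\leq Cd^{s-1}$, so $\nabla u\in L^1(\Omega)$ by
\eqref{omega}.
As $u$ is continuous and vanishes outside $\Omega$, it belongs to $W^{1,1}(\R^n)$.
Proposition \ref{identity} therefore applies, and the two choices in \eqref{T} give
\eqref{Poh1} and \eqref{Poh2}.
\end{proof}

\end{document}
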